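\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{rema}{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\lgl}{l.gl.dim}
\DeclareMathOperator{\rgl}{r.gl.dim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Or}{Or}

\title{The global dimension of infinite category algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

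\begin{document}

\begin{abstract}
We prove an exact formula for the global dimension of the algebra of a small category whose morphisms satisfy the descending chain condition on factors. The coefficient ring and the automorphism groups are arbitrary, and factorisations need not be unique. Over a field, we deduce that the left and right global dimensions differ by a factor of at most two, and that every pair allowed by this bound occurs. As applications, we compute the global dimensions of transporter categories of locally finite posets, and of the orbit and Quillen categories of any group with respect to any family of finite subgroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Coefficient systems of equivariant homology theories are modules over orbit categories. The global dimension of such a category bounds the width of the universal coefficient spectral sequences, and it governs the existence of Chern characters \cite{La}. Orbit categories for finite subgroups are EI categories, meaning that all endomorphisms are invertible. This led Lackmann and Li \cite{LL} to seek explicit bounds for the global dimension of the EI categories that occur in topology.

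For EI categories with the finite factorisation property FFP, they characterise global dimension at most one, extending theorems of Dicks \cite{Di} on groups and Li \cite{Li} on finite categories. In higher dimensions they give a sufficient condition for an upper bound. It requires the unique factorisation property UFP, which an orbit category has only if all the subgroups involved are cyclic of prime power order.

Exact answers in higher dimensions are known for finite posets \cite{Ci,IZ} and for several families of finite categories in non-modular characteristic \cite{LZ,St}, recently including the orbit categories of finite abelian groups \cite{BBHK}. In these cases the group algebras of the automorphism groups are semisimple. Here we determine the global dimension with no assumption on the automorphism groups and without the UFP.

\subsection{Main results and strategies}
Call $\alpha'$ a \emph{proper factor} of $\alpha$ if $\alpha=\beta\alpha'\gamma$ with $\beta,\gamma$ not both invertible. We assume the \emph{descending chain condition on factors} DCF: there is no infinite sequence in which each term is a proper factor of its predecessor. This holds for the orbit and Quillen categories of \cite{LL}, for all EI categories with the FFP and the UFP, and for many categories which are not EI.

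Write $G_x$ for the automorphism group of $x$. A morphism $\alpha\colon x\to y$ has a biset stabiliser $H_\alpha\le G_y\times G_x$. We attach to $\alpha$ a complex $D(\alpha)$ of free $\Z H_\alpha$-modules. If $\alpha$ is not invertible, it is quasi-isomorphic to the reduced chain complex of the space of proper factorisations of $\alpha$, shifted by two. Put
\[
d_k(\alpha)=\sup\bigl\{n:\Ext^n_{kH_\alpha}(D(\alpha)\otimes V,W)\ne0\text{ for some }V,W\bigr\},
\]
where $V$ runs through the $kG_x$-modules and $W$ through the $kG_y$-modules.

\begin{theoA}\label{main}
For every ring $k$ and every small category $\C$ with the DCF,
\[
\lgl k\C=\sup_\alpha d_k(\alpha).
\]
\end{theoA}

Over a field, the test modules can often be eliminated. Let $t_k(\alpha)$ be the top degree in which $k\otimes D(\alpha)$ has homology. Let $S_\alpha\le G_x$ and $T_\alpha\le G_y$ be the one-sided stabilisers of $\alpha$.

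\begin{theoA}\label{closed}
Let $k$ be a field and let $\C$ have the DCF. Suppose that for each $\alpha$ the total homology of $k\otimes D(\alpha)$ is finite-dimensional, one of $S_\alpha,T_\alpha$ is trivial, and the other is finite. Then
\[
\lgl k\C=\rgl k\C=\sup_\alpha\bigl(\cd_kH_\alpha+t_k(\alpha)\bigr).
\]
\end{theoA}

Lackmann and Li observed that the two global dimensions can differ. For general rings the difference is unrestricted \cite{Ja}. Under the DCF we find all the possibilities. Here $\dim_k\C$ denotes the Hochschild--Mitchell dimension, which bounds both global dimensions from above.

\begin{theoA}\label{two}
Let $k$ be a field and let $\C$ have the DCF. Then
\[
\rgl k\C\le\dim_k\C\le2\lgl k\C .
\]
For all integers $1\le l\le r\le2l$ there is an EI category with two objects whose left and right global dimensions over $k$ are $l$ and $r$.
\end{theoA}

To prove Theorem~\ref{main}, we filter the Hochschild--Mitchell complex \cite{Mi} by the biset orbit of the composite of a chain of morphisms. Each layer is a hypercohomology complex of a single stabiliser. For modules concentrated at one object the filtration splits, which gives the lower bound. A transfinite recursion in the style of Auslander \cite{Au} gives the upper bound. The idea of sorting bar chains by their composite is classical when automorphisms are trivial; see \cite{Ci,IZ} for posets and \cite{LS} for monoids.

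We also remove the hypothesis on left-infinite chains from the description of projective modules in \cite{LL}; compare \cite[Question~3]{LL}. This is a short consequence of a theorem of P\v r\'\i hoda.

\begin{theoA}\label{proj}
Let $k$ be any ring and $\C$ any small EI category. Each projective $k\C$-module is a direct sum of modules $k\C(x,-)\otimes_{kG_x}P_x$ with $P_x$ projective over $kG_x$.
\end{theoA}

\subsection{Applications}
For elements $a<b$ of a poset, with open interval $(a,b)$, set
\[
t_k(a,b)=\sup\{n:\widetilde H_{n-2}((a,b);k)\ne0\},\qquad t_k(a,a)=0 .
\]
For a finite group $K$ let $t_k(K)=\max_{L\le K}t_k(L,K)$, computed in the subgroup lattice. If $K$ is soluble, this is the number of complemented factors in a chief series (Lemma~\ref{soluble}).

\begin{theoA}\label{orbit}
Let $k$ be a field, $G$ a group and $\F$ a family of finite subgroups.
\begin{itemize}
\item[(a)] Both global dimensions of $k\Or(G,\F)$ are equal to
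\[
\sup_{K\in\F}\bigl(\cd_kC_G(K)+t_k(K)\bigr).
\]
\item[(b)] If $G$ has finite virtual cohomological dimension, then the big finitistic dimension of the category of covariant $k\Or(G,\F)$-modules is
\[
\sup_{K\in\F}\bigl(\vcd_kC_G(K)+t_k(K)\bigr).
\]
\end{itemize}
\end{theoA}

The classification of hereditary orbit categories in \cite{LL} is the case where the value in (a) is at most one. Part (b) remains finite in modular characteristic. For finite $G$ it replaces L\"uck's bound by the length of subgroup chains \cite{Lu} with the exact value.

For example, the rational orbit category of the mapping class group of genus $g\ge3$ has global dimension $4g-5$ (Corollary~\ref{mcg}). We also obtain a negative answer to \cite[Question~1]{LL} in every dimension $N\ge2$ (Example~\ref{q1}).

\subsection{Open questions}
Theorem~\ref{main} does not extend to all categories with the FFP; see Proposition~\ref{ffp}. In particular, it does not replace the necessity proof of \cite{LL} for such categories.

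\begin{question}
Is there a formula without the DCF, in which limits of morphisms are allowed to contribute?
\end{question}

\begin{question}
Let $k$ be a field and $\alpha$ unfactorisable, with $H_\alpha$ of type FP over $k$. Is $d_k(\alpha)=1+\cd_kH_\alpha$ even if $S_\alpha$ and $T_\alpha$ are both infinite?
\end{question}

\subsection{Organisation}
\begin{itemize}
\item Section~\ref{prelim} constructs the complexes $D(\alpha)$.
\item Sections~\ref{nec} and~\ref{suff} show that the inequalities $d_k(\alpha)\le N$ are necessary and sufficient for global dimension at most $N$, and deduce Theorems~\ref{closed} and~\ref{two}.
\item Section~\ref{appl} treats transporter, orbit and Quillen categories.
\item Section~\ref{projsec} proves Theorem~\ref{proj}.
\item Section~\ref{without} shows that the DCF cannot be weakened to the FFP.
\end{itemize}

\section{Preliminaries}\label{prelim}

Throughout, $k$ is a nonzero unital ring and $\C$ is a nonempty small category, which we take to be skeletal in the general proofs. A $k\C$-module is a covariant functor to left $k$-modules. We use the conventions $\sup\emptyset=-\infty$ and $\widetilde H_{-1}(\emptyset;k)=k$. A sum with a term $-\infty$ is $-\infty$.

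\subsection{Factors and stabilisers}
The group $G_y\times G_x$ acts on $\C(x,y)$ by $(h,g)\alpha=h\alpha g^{-1}$. We write $[\alpha]$ for the orbit and $H_\alpha$ for the stabiliser of $\alpha$. Thus
\[
S_\alpha=\ker(H_\alpha\to G_y),\qquad T_\alpha=\ker(H_\alpha\to G_x).
\]

\begin{lemma}\label{order}
(a) If $\C$ is EI or has the DCF, then a composite is invertible only if both its factors are.

(b) If $\C$ has the DCF, the orbits can be well-ordered so that $[\alpha']<[\alpha]$ whenever $\alpha'$ is a proper factor of $\alpha$.
\end{lemma}

\begin{proof}
(a) We may assume $\beta\gamma=1$. Then $e=\gamma\beta$ is idempotent. If it were not invertible, $\C$ would not be EI and $e=e\cdot e\cdot1$ would be a proper factor of itself. So $e=1$.

(b) Being a proper factor depends only on the two orbits, and the DCF says that this relation is well-founded. Order the orbits by their rank, and well-order each rank arbitrarily.
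\end{proof}

From now on we assume the conclusion of Lemma~\ref{order}(a).

\begin{rema}
The FFP says that each non-invertible morphism is a finite composite of unfactorisable ones. It follows from the DCF by induction. Conversely, the DCF holds whenever there is an additive length function with values in $\mathbb N$ which vanishes exactly on the isomorphisms. In an EI category with the FFP and the UFP, the number of unfactorisable factors is such a function.
\end{rema}

\subsection{The complex of a morphism}
Let $F(\alpha)$ be the category of pairs $(\beta,\gamma)$ with $\beta\gamma=\alpha$. A morphism $(\beta,\gamma)\to(\beta',\gamma')$ is a morphism $f$ of $\C$ with $f\gamma=\gamma'$ and $\beta'f=\beta$. The group $H_\alpha$ acts by $(h,g)(\beta,\gamma)=(h\beta,\gamma g^{-1})$.

Let $F'$ be the full subcategory where $\gamma$ is not invertible, and $F''$ the one where $\beta$ is not invertible. Their intersection $F^\circ(\alpha)$ is the category of \emph{proper factorisations}. We write $C_*$ for the unnormalised integral chains of the nerve.

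\begin{defi}
Set $D(\alpha)=C_*(F(\alpha))\big/\bigl(C_*(F')+C_*(F'')\bigr)$.
\end{defi}

A basis of $D(\alpha)_n$ consists of the tuples
\begin{equation}\label{basis}
(\beta,f_n,\dots,f_1,\gamma),\qquad \beta f_n\cdots f_1\gamma=\alpha,\quad\beta\in G_y,\quad\gamma\in G_x .
\end{equation}
The group $H_\alpha$ permutes this basis freely.

\begin{lemma}\label{homology}
If $\alpha$ is invertible, $D(\alpha)$ is a free resolution of $\Z$ over $H_\alpha\cong G_x$. Otherwise $D(\alpha)\cong\widetilde C_*(F^\circ(\alpha))[2]$ in the derived category of $\Z H_\alpha$, so that $H_n(D(\alpha))=\widetilde H_{n-2}(F^\circ(\alpha))$.
\end{lemma}

\begin{proof}
The category $F(\alpha)$ has the initial object $(\alpha,1)$. If $\alpha$ is invertible, $F'$ and $F''$ are empty. Otherwise $(\alpha,1)$ is initial in $F''$ and $(1,\alpha)$ is terminal in $F'$. Then the two middle terms of the exact sequence
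\[
0\to\widetilde C_*(F^\circ(\alpha))\to\widetilde C_*(F')\oplus\widetilde C_*(F'')\to\widetilde C_*(F(\alpha))\to D(\alpha)\to0
\]
are acyclic.
\end{proof}

In the definition of $d_k(\alpha)$, the group $H_\alpha$ acts on $V$ and $W$ through its two projections and diagonally on $D(\alpha)\otimes_\Z V$, and $\Ext$ means hyper-Ext. By Lemma~\ref{homology}, $d_k(1_x)=\lgl kG_x$. The lemma also shows that our invariants are unchanged if $\C$ is replaced by an equivalent category, so we may compute $F^\circ(\alpha)$ without passing to a skeleton.

\subsection{Hochschild--Mitchell cochains}
A \emph{bimodule} is a functor $X$ from $\C^{\mathrm{op}}\times\C$ to abelian groups. An $n$-cochain $\varphi\in C^n(\C;X)$ assigns an element of $X(x_0,x_n)$ to each chain $x_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}x_n$. A chain of length zero is an object, and its composite is the identity. The differential is
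\begin{equation}\label{delta}
\begin{split}
(\delta\varphi)(f_{n+1},\dots,f_1)={}&\varphi(f_{n+1},\dots,f_2)f_1
+\sum_{i=1}^n(-1)^i\varphi(\dots,f_{i+1}f_i,\dots)\\
&+(-1)^{n+1}f_{n+1}\varphi(f_n,\dots,f_1).
\end{split}
\end{equation}
We allow $X$ to be a cochain complex of bimodules in non-negative degrees, and then take total complexes. Denote the cohomology by $H^*(\C;X)$. For $\alpha\colon x\to y$ put
\[
H^*(\alpha;X)=H^*\Hom_{\Z H_\alpha}\bigl(D(\alpha),X(x,y)\bigr).
\]

\begin{lemma}\label{ext}
Let $M,N$ be $k\C$-modules. Let $N\to I^\bullet$ be a resolution by $k\C$-modules whose values are injective over $k$, for instance an injective resolution. Put $X(x,y)=\Hom_k(M(x),I^\bullet(y))$. Then
\[
H^n(\C;X)=\Ext^n_{k\C}(M,N),\qquad
H^n(\alpha;X)=\Ext^n_{kH_\alpha}\bigl(D(\alpha)\otimes M(x),N(y)\bigr).
\]
\end{lemma}

\begin{proof}
Evaluation at $x$ is exact and has the exact left adjoint $\Z\C(x,-)\otimes_\Z-$. In particular, injective modules have injective values. The bar resolution of $M$ has terms
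\[
B_p=\bigoplus_{x_0\to\cdots\to x_p}\Z\C(x_p,-)\otimes_\Z M(x_0).
\]
By adjunction, $\Ext^i_{k\C}(B_p,I^q)=\prod\Ext^i_k(M(x_0),I^q(x_p))$, which vanishes for $i>0$. So $\Hom_{k\C}(B_\bullet,I^\bullet)=C^*(\C;X)$ computes $\Ext^*_{k\C}(M,N)$.

Since $D(\alpha)_p$ is free over $\Z H_\alpha$, the module $D(\alpha)_p\otimes M(x)$ is induced from the trivial group. Its higher Ext groups with $I^q(y)$ therefore vanish too. This gives the second equality.
\end{proof}

\section{Necessity}\label{nec}

Consider the chains on the right of \eqref{delta}. Those in the sum have the same composite as the chain on the left. The first one has its composite in the same orbit if $f_1$ is invertible; otherwise its composite is a proper factor. The same applies to the last one and $f_{n+1}$.

Let $L_{[\alpha]}$ consist of the cochains defined only on chains with composite in $[\alpha]$. Give it the differential \eqref{delta}, with the first term omitted unless $f_1$ is invertible and the last term omitted unless $f_{n+1}$ is invertible.

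\begin{lemma}\label{layer}
There is an isomorphism of complexes
\[
L_{[\alpha]}\cong\Hom_{\Z H_\alpha}(D(\alpha),X(x,y)).
\]
\end{lemma}

\begin{proof}
Send $\varphi$ to the $H_\alpha$-equivariant map
\[
\psi(\beta,f_n,\dots,f_1,\gamma)=\beta\,\varphi(f_n,\dots,f_1)\,\gamma .
\]
A chain with composite $f$ occurs in a tuple \eqref{basis} exactly when $f\in[\alpha]$. If $\beta f\gamma=\beta'f\gamma'=\alpha$, then $(\beta'\beta^{-1},\gamma'^{-1}\gamma)$ lies in $H_\alpha$ and carries the first tuple to the second. So these chains index the free orbits in the basis, and $\varphi\mapsto\psi$ is bijective.

The inner faces on the two sides agree. The zeroth face of a tuple replaces $f_1,\gamma$ by $f_1\gamma$. It vanishes in $D(\alpha)$ unless $f_1$ is invertible, in which case it gives the first term of \eqref{delta}. The last face is treated in the same way.
\end{proof}

For a $kG_x$-module $V$, let $V^{(x)}$ be the $k\C$-module with value $V$ at $x$ and zero elsewhere, on which non-invertible morphisms act as zero. It is well defined by Lemma~\ref{order}(a).

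\begin{prop}\label{split}
For every $kG_x$-module $V$ and $kG_y$-module $W$,
\[
\Ext^n_{k\C}\bigl(V^{(x)},W^{(y)}\bigr)\cong\prod_{[\alpha]\subseteq\C(x,y)}\Ext^n_{kH_\alpha}(D(\alpha)\otimes V,W).
\]
In particular, $\lgl k\C\ge d_k(\alpha)$ for all $\alpha$.
\end{prop}

\begin{proof}
Suppose that non-invertible morphisms act as zero on both sides of $X$. Then the terms omitted in the definition of $L_{[\alpha]}$ vanish anyway. Hence $C^*(\C;X)=\prod L_{[\alpha]}$, and Lemma~\ref{layer} gives
\begin{equation}\label{product}
H^n(\C;X)=\prod_{[\alpha]}H^n(\alpha;X).
\end{equation}
Now choose an injective resolution $J^\bullet$ of $W$ over $kG_y$. Its terms are injective over $k$. Apply \eqref{product} and Lemma~\ref{ext} with $M=V^{(x)}$ and $I^\bullet=(J^\bullet)^{(y)}$.
\end{proof}

\section{Sufficiency}\label{suff}

In this section $\C$ has the DCF.

\subsection{From single morphisms to the category}
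In general the modules $V^{(x)}$ do not suffice to build all modules by transfinite extensions. We therefore argue on cochains.

\begin{prop}\label{vanish}
If $H^n(\alpha;X)=0$ for all $\alpha$, then $H^n(\C;X)=0$.
\end{prop}

\begin{proof}
List the orbits as $(O_\lambda)_{\lambda<\kappa}$ according to Lemma~\ref{order}(b). Say that a chain \emph{lies over} the orbit of its composite. By the discussion opening Section~\ref{nec}, the values of $\delta\varphi$ over $O_\lambda$ depend only on the values of $\varphi$ over the $O_\mu$ with $\mu\le\lambda$. If $\varphi$ vanishes over all $O_\mu$ with $\mu<\lambda$, these values are given by the differential of $L_{O_\lambda}$.

Let $z$ be a cocycle of total degree $n$. We choose cochains $w_\lambda$ of total degree $n-1$, supported over $O_\lambda$, such that
\[
z_\lambda=z-\delta\Bigl(\sum_{\mu<\lambda}w_\mu\Bigr)
\]
vanishes over all $O_\mu$ with $\mu<\lambda$. The sums make sense because their terms have disjoint supports.

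Suppose that $z_\lambda$ has this property. Its restriction to the chains over $O_\lambda$ is a cocycle of $L_{O_\lambda}$. By Lemma~\ref{layer} and the hypothesis, it is a coboundary. Extend a primitive by zero to obtain $w_\lambda$. Then $z_{\lambda+1}$ has the required property.

If $\lambda$ is a limit ordinal and $\mu<\lambda$, then $z_\lambda$ and $z_{\mu+1}$ agree over $O_\mu$, so the property persists. Finally $z_\kappa=0$, and $z$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{split} gives one inequality. If $n>d_k(\alpha)$ for all $\alpha$, then Lemma~\ref{ext} and Proposition~\ref{vanish} give $\Ext^n_{k\C}(M,N)=0$ for all $M$ and $N$.
\end{proof}

\subsection{Translation into group theory}
For the rest of this section, $k$ is a field. Recall that $kH$ has global dimension $\cd_kH$ for any group $H$.

Fix $\alpha\colon x\to y$ and abbreviate $H_\alpha,S_\alpha,T_\alpha$ to $H,S,T$. Put $D=k\otimes D(\alpha)$. For arbitrary $kH$-modules $V,W$ set
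\[
E^n(V,W)=H^n\Hom_{kH}(D\otimes_kV,W).
\]
This is the hyper-Ext group, because $D\otimes_kV$ is a complex of free modules. There is a spectral sequence
\begin{equation}\label{ss}
\Ext^i_{kH}(H_j(D)\otimes_kV,W)\Longrightarrow E^{i+j}(V,W).
\end{equation}

A module over a subgroup is a summand of the restriction of its induced module. So in the definition of $d_k(\alpha)$, we may let $V$ run through all $k[H/T]$-modules and $W$ through all $k[H/S]$-modules. We compare $d_k(\alpha)$ with
\[
p_k(\alpha)=\sup\{n:E^n(k,Y)\ne0\text{ for some $kH$-module }Y\}.
\]

\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] $t_k(\alpha)\le d_k(\alpha)\le p_k(\alpha)\le t_k(\alpha)+\cd_kH$.
\item[(b)] $p_k(\alpha)\le d_k(\alpha)+\cd_kG_x$.
\item[(c)] If $S=1$, then $d_k(\alpha)=p_k(\alpha)$.
\item[(d)] Suppose that $c=\cd_kH$ and $t=t_k(\alpha)$ are integers and that $U=H_t(D)$ is finite-dimensional. If $S=1$, or if $T=1$ and $S$ is finite, then $d_k(\alpha)=p_k(\alpha)=c+t$.
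\end{itemize}
\end{lemma}

\begin{proof}
The identity $E^n(V,W)=E^n(k,\Hom_k(V,W))$ gives $d_k(\alpha)\le p_k(\alpha)$. Taking $V=k$ then gives (c). The last inequality in (a) follows from \eqref{ss}.

Next, $E^n(k[H/T],W)=H^n\Hom_{kT}(D,W)$. Since $T$ embeds in $G_y$, it follows that
\[
H^n\Hom_{kT}(D,Y)=0\qquad\text{for all $n>d_k(\alpha)$ and all $kT$-modules }Y.
\]
The choice $Y=\Hom_k(kT,k)$ yields the first inequality in (a). Since $H/T$ embeds in $G_x$, part (b) follows from the Hochschild--Serre spectral sequence
\[
H^i\bigl(H/T;H^j\Hom_{kT}(D,Y)\bigr)\Longrightarrow E^{i+j}(k,Y).
\]

For (d), the corner of \eqref{ss} gives $E^{c+t}(U^*,W)=\Ext^c_{kH}(U\otimes U^*,W)$. The trivial module embeds in $U\otimes U^*$, and $\Ext^{c+1}_{kH}$ vanishes. We thus have a surjection
\begin{equation}\label{onto}
E^{c+t}(U^*,W)\twoheadrightarrow H^c(H;W).
\end{equation}
Choose $W$ with $H^c(H;W)\ne0$. This shows $p_k(\alpha)=c+t$, and settles the case $S=1$ by (c).

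If $T=1$, then $U^*$ is an allowed choice of $V$. If $S$ is finite, its order is invertible in $k$ because $c<\infty$. Then $H^c(H;W)=H^c(H;W^S)$, and $W^S$ is an allowed choice of $W$.
\end{proof}

By definition, $\dim_k\C$ is the supremum of the $n$ with $H^n(\C;X)\ne0$ for some bimodule $X$ of $k$-vector spaces. It is the same for $\C$ and $\C^{\mathrm{op}}$. By Lemma~\ref{ext} it bounds both global dimensions from above.

\begin{lemma}\label{hm}
We have $\dim_k\C=\sup_\alpha p_k(\alpha)$.
\end{lemma}

\begin{proof}
Proposition~\ref{vanish} gives $\le$. Conversely, induce a $kH_\alpha$-module $Y$ to $G_y\times G_x$. Regard the result as a bimodule $X$ concentrated at $(x,y)$, with non-invertible morphisms acting as zero. By \eqref{product}, $E^n(k,Y)$ is a summand of $H^n(\C;X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
If some $\cd_kG_x$ is infinite, the morphism $1_x$ makes all three quantities infinite. Otherwise every $\cd_kH_\alpha$ is finite. Theorem~\ref{main} and Lemmas~\ref{local} and~\ref{hm} then identify both $\lgl k\C$ and $\dim_k\C$ with the stated supremum. The hypotheses also hold for $\C^{\mathrm{op}}$, so $\rgl k\C=\dim_k\C$ as well.
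\end{proof}

\subsection{Left and right global dimension}

\begin{proof}[Proof of Theorem~\ref{two}]
By Theorem~\ref{main}, both $d_k(\alpha)$ and $\cd_kG_x=d_k(1_x)$ are at most $\lgl k\C$. Lemmas~\ref{local}(b) and~\ref{hm} now give $\dim_k\C\le2\lgl k\C$.

For the examples, let $\C$ have objects $x,y$ with $G_x=A$ and $G_y=B$, and a single non-invertible morphism $\alpha\colon x\to y$. Then $H_\alpha=A\times B$, and $D\simeq k[1]$ by Lemma~\ref{homology}. Tensoring a projective resolution of $V$ over $A$ with one of $k$ over $B$ shows that
\[
\Ext^n_{k[A\times B]}(V,W)=\bigoplus_{i+j=n}\Hom_k\bigl(H_i(A;V),H^j(B;W)\bigr).
\]
Thus $d_k(\alpha)=1+\hd_kA+\cd_kB$. Theorem~\ref{main} for $\C$ and $\C^{\mathrm{op}}$ gives
\begin{align*}
\lgl k\C&=\max(\cd_kA,\ 1+\hd_kA+\cd_kB),\\
\rgl k\C&=\max(\cd_kB,\ 1+\hd_kB+\cd_kA).
\end{align*}
Take $B=\Z^{l-1}$. It remains to find $A$ with $\hd_kA=0$ and $\cd_kA=a$, where $a=r-l\le l$.

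For $a=0$ take $A=1$. Otherwise let $A$ be an elementary abelian $q$-group of cardinality $\aleph_{a-1}$, for a prime $q\ne\operatorname{char}k$. Then $\hd_kA=0$. The augmentation ideal of $kA$ is generated by $\aleph_{a-1}$ independent commuting idempotents, one for each cyclic factor. By a theorem of Osofsky \cite{Os}, such an ideal has projective dimension $a-1$. Since $A$ is infinite, $\cd_kA=a$.
\end{proof}

\section{Applications}\label{appl}

In this section $k$ is a field. A family of subgroups is nonempty and closed under conjugation and taking subgroups. We use some standard facts about a group $\Gamma$ with $\cd_k\Gamma<\infty$. Its finite subgroups have order invertible in $k$. Its dimension $\cd_k$ does not change on passing to a subgroup of finite index or to the quotient by a finite normal subgroup.

\subsection{Transporter categories}
Let $G$ act on a poset $\mathcal P$. The morphisms $x\to y$ of $\mathcal P\rtimes G$ are the elements $g\in G$ with $gx\le y$. We do not assume that this category is EI.

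\begin{thm}\label{transporter}
If the intervals of $\mathcal P$ are finite, both global dimensions of $k(\mathcal P\rtimes G)$ equal
\[
\sup_{x\le y}\bigl(\cd_k(G_x\cap G_y)+t_k(x,y)\bigr).
\]
\end{thm}

\begin{proof}
Passing to a proper factor of $g\colon x\to y$ decreases the cardinality of $[gx,y]$, so the DCF holds. Every morphism is isomorphic to one of the form $\alpha=1\colon x\to y$. Here $H_\alpha=G_x\cap G_y$ and $S_\alpha=T_\alpha=1$. Sending a factorisation $x\xrightarrow{\gamma}z\xrightarrow{\beta}y$ to $\beta z$ is an equivalence from $F^\circ(\alpha)$ to $(x,y)$. Apply Theorem~\ref{closed}.
\end{proof}

\subsection{Orbit categories}
The category $\Or(G,\F)$ consists of the $G$-sets $G/K$ with $K\in\F$ and the equivariant maps between them. The degree of such a map is multiplicative and equals one only for isomorphisms, so the DCF holds.

Every morphism is isomorphic to a projection $\alpha\colon G/L\to G/K$ with $L\le K$. All morphisms are surjective. Hence $T_\alpha=1$, and recording the stabiliser of $\gamma(1L)$ is an equivalence from $F^\circ(\alpha)$ to $(L,K)$.

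The automorphism $xL\mapsto xnL$, with $n\in N_G(L)$, descends to $G/K$ exactly when $n$ normalises the finite group $K$. Therefore
\begin{equation}\label{orbitdata}
H_\alpha\cong\bigl(N_G(L)\cap N_G(K)\bigr)/L,\qquad S_\alpha\cong N_K(L)/L,\qquad t_k(\alpha)=t_k(L,K).
\end{equation}
Note that $C_G(K)$ has finite index in $N_G(L)\cap N_G(K)$.

\begin{proof}[Proof of Theorem~\ref{orbit}]
(a) Theorem~\ref{closed} applies. If $\cd_kG=\infty$, the case $L=K=1$ makes both sides infinite. Otherwise \eqref{orbitdata} gives $\cd_kH_\alpha=\cd_kC_G(K)$, and we take the maximum over $L$.

(b) Here $\vcd_k$ means $\cd_k$ of a torsion-free subgroup of finite index. The big finitistic dimension is the supremum of all finite projective dimensions. Let $m$ be the stated supremum. It is finite, because the finite subgroups of $G$ have bounded order.

For $\alpha\colon x\to y$ as in \eqref{orbitdata}, the group $H=H_\alpha$ has a torsion-free subgroup $H_0$ of finite index, with $c:=\cd_kH_0=\vcd_kC_G(K)$. A $kH$-module $Y$ of finite projective dimension $n$ satisfies $n\le c$. Indeed, $\Ext^n_{kH}(Y,-)$ is right exact, so the transfer from $\Ext^n_{kH_0}(Y,-)$ is onto.

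Suppose that $M(x)$ has finite projective dimension over $kG_x$ for each object $x$. Since $H$ embeds in $G_x$, each $H_j(D)\otimes M(x)$ has finite projective dimension over $kH$, hence dimension at most $c$. By \eqref{ss}, $E^n(M(x),W)=0$ for all $n>m$ and all $W$. Lemma~\ref{ext} and Proposition~\ref{vanish} show that $M$ has projective dimension at most $m$.

The group $G_x$ acts freely on morphisms with target $x$, so evaluation at $x$ preserves projectives. The preceding paragraph therefore applies to every module of finite projective dimension. This is the upper bound.

For the lower bound, choose $\alpha$ with $c+t=m$, where $t=t_k(\alpha)$. Put $U=H_t(D)$ and let $V$ be the $kG_x$-module induced from the $kH_0$-module $U^*$. Then $V$ has finite projective dimension, and so has $V^{(x)}$ by the argument above. The group $E^m(V,W)$ has the summand $\Ext^m_{kH_0}(D\otimes U^*,W)$. As in \eqref{onto}, this surjects onto $H^c(H_0;W)$. Since $H_0$ meets the finite group $S_\alpha$ trivially, it embeds in $G_y$. Hence $H^c(H_0;W)\ne0$ for some $kG_y$-module $W$. By Proposition~\ref{split}, $V^{(x)}$ has projective dimension $m$.
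\end{proof}

The number $t_k(K)$ is at most the maximal length of a subgroup chain, hence at most $\log_2|K|$. It is often much smaller. The next argument follows Kratzer and Th\'evenaz \cite{KT}.

\begin{lemma}\label{soluble}
If $K$ is finite and soluble, $t_k(K)$ is the number of complemented factors in a chief series of $K$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup. We show that $t_k(K)-t_k(K/N)$ is one if $N$ has a complement, and zero otherwise. The intervals $[L,K]$ with $N\le L$ are those of $K/N$, so assume $N\not\le L$.

Since $N$ is abelian and minimal normal, a proper subgroup $M$ with $MN=K$ is maximal and meets $N$ trivially. So the lattice complements of $LN$ in $[L,K]$ are the complements $M$ of $N$ that contain $L$. For each of them $[L,M]\cong[LN,K]$.

If $LN=K$, then $L$ is such a complement and $t_k(L,K)=1$. Otherwise we use the homotopy complementation formula \cite{BW}, which applies since the complements form an antichain. It says that $(L,K)$ is homotopy equivalent to the wedge, over these $M$, of the suspensions of $(L,M)*(M,K)=(L,M)$.

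In both cases $t_k(L,K)=1+t_k(LN,K)$ if some complement of $N$ contains $L$, and $t_k(L,K)=-\infty$ otherwise. Finally, if $N$ has a complement $M$, every subgroup containing $N$ equals $LN$ for some $L\le M$.
\end{proof}

\begin{rema}
Suppose that $K$ has two maximal subgroups, and choose $L$ maximal among the intersections of two distinct ones. Then $(L,K)$ is disconnected, so $t_k(K)\ge2$. Thus a nontrivial $K$ has $t_k(K)\le1$ exactly when it is cyclic of prime power order, and then $t_k(K)=1$. Together with \cite{Di}, Theorem~\ref{orbit}(a) recovers the list of hereditary orbit categories in \cite{LL}.
\end{rema}

\begin{exam}\label{q1}
Question~1 of \cite{LL} asks, among other things, whether an EI category with the FFP must have the UFP if its global dimension equals the largest global dimension of its group algebras. Let $G=\Z/6*\Z^N$ with $N\ge2$, and let $\F$ consist of all finite subgroups. The nontrivial ones have finite centralisers, and $t_\Q(\Z/6)=2$. So $\Q\Or(G,\F)$ has global dimension $N=\cd_\Q G$. Yet $G/1\to G/(\Z/6)$ has inequivalent factorisations through $G/(\Z/2)$ and $G/(\Z/3)$, so the UFP fails.
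\end{exam}

\begin{cor}\label{mcg}
Let $G$ be the mapping class group of a closed oriented surface of genus $g\ge3$, and $\F$ any family of finite subgroups. Then $\Q\Or(G,\F)$ has global dimension $4g-5$.
\end{cor}

\begin{proof}
The trivial subgroup contributes $\cd_\Q G=4g-5$ by \cite{Ha}. Let $|K|=n\ge2$, and put $c=\cd_\Q C_G(K)$ and $t=t_\Q(K)\le\log_2n$. We need $c+t\le4g-5$. The estimate is due to Aramayona and Mart\'\i nez-P\'erez \cite{AM}, with the length of $K$ in place of $t$. We include a short proof.

By \cite{Ke}, $K$ acts by isometries of some hyperbolic metric. Let the quotient have genus $h$ and $r$ cone points, and put $\nu=4h-4+r$. By \cite{MH}, $N_G(K)/K$ has finite index in the mapping class group of genus $h$ with $r$ marked points. Harer's formula \cite{Ha} then gives $c\le\nu+1$. The Riemann--Hurwitz formula gives $n\nu\le s$, where $s=4g-4\ge8$.

If $\nu\ge1$, then $2\le n\le s$ and $c+t\le s/n+1+\log_2n$. This bound is convex in $\log n$. Its values at the endpoints are $s/2+2$ and $2+\log_2s$, both at most $s-1$.

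If $\nu\le0$, then $h=0$ and $r\in\{3,4\}$. Riemann--Hurwitz gives $n\le84(g-1)$ for $r=3$, where $c=0$, and $n\le12(g-1)$ for $r=4$, where $c\le1$. In either case $c+t\le\log_2(84(g-1))<s$.
\end{proof}

\subsection{Quillen categories}
The objects of $\mathcal Q(G,\F)$ are the members of a family $\F$ of finite subgroups. Its morphisms are the homomorphisms induced by conjugation in $G$.

\begin{thm}
If all groups $N_G(K)/C_G(K)$ with $K\in\F$ have order invertible in $k$, both global dimensions of $k\mathcal Q(G,\F)$ equal $\sup_{K\in\F}t_k(K)$. Otherwise both are infinite.
\end{thm}

\begin{proof}
The index of the image is multiplicative, which gives the DCF. All morphisms $\alpha\colon L\to K$ are injective. So $S_\alpha=1$, and $H_\alpha$ embeds in the finite group $N_G(K)/C_G(K)$, with equality for $\alpha=1_K$. Sending $(\beta,\gamma)$ to the image of $\beta$ is an equivalence from $F^\circ(\alpha)$ to $(\alpha(L),K)$. Apply Theorem~\ref{closed}.
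\end{proof}

\section{The structure of projective modules}\label{projsec}

P\v r\'\i hoda \cite{Pr} proved the following for any unital ring $\Lambda$ with Jacobson radical $\mathfrak r$. If $P$ and $Q$ are projective modules, not necessarily finitely generated, and $P/\mathfrak rP\cong Q/\mathfrak rQ$, then $P\cong Q$.

\begin{proof}[Proof of Theorem~\ref{proj}]
Let $\Lambda$ be $k\C$ with a unit adjoined. A $k\C$-module $M$ is determined by the $\Lambda$-module $\bigoplus_xM(x)$. The representable modules correspond to the modules $\Lambda1_x$, so projective $k\C$-modules are projective over $\Lambda$.

Let $J$ be the ideal spanned by the non-invertible morphisms. Since $\C$ is skeletal and EI, a chain of such morphisms never revisits an object. An element of $J$ involves only finitely many objects, so it is nilpotent. Thus $J\subseteq\mathfrak r$.

Let $P$ be projective. Then $P_x=(P/JP)(x)$ is projective over $kG_x$, as this holds for sums of representable modules and passes to summands. The module $Q=\bigoplus_xk\C(x,-)\otimes_{kG_x}P_x$ is projective and satisfies $Q/JQ\cong P/JP$. Hence $Q/\mathfrak rQ\cong P/\mathfrak rP$, and $P\cong Q$.
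\end{proof}

\section{Categories without the DCF}\label{without}

The lower bound of Proposition~\ref{split} holds for every EI category. Under the FFP alone it can be arbitrarily far from the truth.

\begin{prop}\label{ffp}
Let $k$ be a field. For every $n\ge1$ there is a poset $\mathcal P$ with the FFP such that $\sup_\alpha d_k(\alpha)=2$ and $\lgl k\mathcal P\ge n$.
\end{prop}

\begin{proof}
Start with $\Q^n$ in the product order. For each pair $a<b$, adjoin an element $m_{ab}$ with $a<m_{ab}<b$, and let $\mathcal P$ be the poset so generated. Both new relations are covers, so $\mathcal P$ has the FFP. All stabilisers are trivial, so $d_k(\alpha)=t_k(\alpha)$ by Lemma~\ref{local}(a), whose proof does not use the DCF.

An open interval with an endpoint $m_{ab}$ is empty or has a least or greatest element. Now let $x<y$ in $\Q^n$. The element $m_{xy}$ is isolated in $(x,y)$, and we claim that its complement is contractible. First send $m_{ab}$ to $a$ whenever $a>x$. Then send each remaining $m_{xb}$ to $b$. These order-preserving retractions are comparable with the identity, and they leave the open interval in $\Q^n$. That interval is contracted by $w\ge w\wedge z\le z$, where $z=(x+y)/2$. Hence $t_k(x,y)=2$.

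On the other hand, $\mathcal B=\{0,1\}^n$ is a retract of $\mathcal P$. To see this, send $m_{ab}$ to $a$, and then apply a monotone retraction $\Q\to\{0,1\}$ in each coordinate. Restriction along functors is exact, so every Ext group over $k\mathcal B$ is a retract of one over $k\mathcal P$. The proper part of $\mathcal B$ is an $(n-2)$-sphere. By Theorem~\ref{main}, $\lgl k\mathcal P\ge\lgl k\mathcal B=n$.
\end{proof}

\end{document}
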